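\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\de}{\partial}
\newcommand{\Fun}{\mathit{Fun}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\red}{\underline{\mathcal{C}}^U}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\sfeta}{\boldsymbol{\eta}}
\newcommand{\sfS}{{\mathsf{S}}}
\newcommand{\sfX}{{\mathsf{X}}}
\newcommand{\thn}{\theta_{\mathrm{n}}}
\newcommand{\xn}{x_{\mathrm{n}}}
\newcommand{\BV}[2]{\left({\,{#1}\,,\,{#2}\,}\right)}
\newcommand{\sBV}[2]{\pmb({\,{#1}\,\pmb,\,{#2}\,}\pmb)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[The AKSZ construction with boundary]
{On the AKSZ construction for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
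\subjclass{81T45 (Primary) 53D20, 58A50, 81T70 (Secondary)}
\keywords{AKSZ construction, classical master equation,
Hamiltonian reduction, Poisson sigma model}

\begin{abstract}
We give a short proof of the theorem of Cattaneo and Felder that the
AKSZ action on a manifold with boundary solves the classical master
equation after reduction by constraints supported in a collar. The
constraint surface is a space of maps of pairs, so descent to the
quotient needs no computation. We also show that one clause of the
original statement can fail if the zero locus of the symplectic
potential is not Lagrangian, and we replace it by a necessary and
sufficient condition.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a short proof of the main result of Cattaneo and
Felder \cite[Theorem~2.10]{CF}, which extends the AKSZ construction
\cite{AKSZ} of solutions of the Batalin--Vilkovisky (BV) master
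equation to manifolds with boundary.

The data are a manifold $\Sigma$, an exact symplectic supermanifold
$(Y,\dd\vartheta)$, and a function $S$ on $Y$ with odd Hamiltonian
vector field $Q$. The de~Rham differential $D$ of $\Sigma$ and the
vector field $Q$ induce vector fields $\Hat D$ and $\Check Q$ on the
space of maps $\Pi T\Sigma\to Y$. They correspond to the two terms
$\Hat S$ and $\Check S$ of the action, except that a boundary term
keeps $\Hat D$ from being Hamiltonian. In \cite{CF} this term is
removed by first-class constraints supported in a collar $U$ of
$\de\Sigma$. The theorem says that, under conditions on $S$ along the
zero locus $Z$ of $\vartheta$, the action descends to the reduced
space and solves the master equation there.

Our proof runs as follows. The vectors tangent to the slices of the
collar form a submanifold $W\subset\Pi TU$ of codimension $0|1$, and
the constraints say that a field is a {\em map of pairs}
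\[
f\colon(\Pi T\Sigma,W)\to(Y,Z).
\]
Symmetries of either pair act on such maps by composition. Now $D$ is
tangent to $W$, so $\Hat S$ descends; and $\Check S$ descends exactly
when $Q$ is tangent to $Z$. Since $W$ contains $\Pi T\de\Sigma$, all
boundary terms vanish. The only computation left is the first
variation of $\Hat S$.

The proof in \cite{CF} first develops the Cartan calculus of
transgressed forms, with its boundary corrections. It introduces a
boundary $1$-form and a second constraint locus, and then computes the
bracket of each term of the action with the constraints. For $\Hat S$
this involves commutators of vector fields on the space of maps and a
further use of Stokes' theorem on the collar. We need none of these
steps. We do take from \cite{CF} the constraints, the reason why they
are first class, and their description by the shorthand
``$\thn f(\Pi TU)\subset Z$'', which the submanifold $W$ makes
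precise.

The later treatments known to us do not use the collar. Cattaneo, Mnev
and Reshetikhin \cite{CMR} express the failure of the master equation
through a phase space attached to the boundary. Ikeda
\cite[Sect.~10.2]{I}, Ikeda and Xu \cite[Sect.~3]{IX}, and Pulmann,
\v Severa and Valach \cite[Sect.~3]{PSV}, among others, require
$\Pi T\de\Sigma$ to be mapped to a $Q$-invariant Lagrangian
submanifold. This is the closest earlier idea. What we add is that the
reduction of \cite{CF} is governed by the same mechanism, with $W$ in
place of $\Pi T\de\Sigma$, and that $Z$ need be neither smooth nor
Lagrangian. Other reductions of spaces of AKSZ fields are studied in
\cite{BMZ,AT}.

One clause of the theorem has to be corrected. It is stated in
\cite{CF} that $\Check S$ descends whenever $S$ is locally constant on
$Z$. The argument given there tacitly uses that $Z$ is coisotropic.
This holds for the Poisson sigma model, but without it the clause is
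false, see~\ref{ss-counter}. We prove the clause for coisotropic $Z$,
and for arbitrary $Z$ we give a necessary and sufficient condition, so
every case in which its conclusion is true is covered. All the other
assertions are proved with no additional hypothesis.

The theorem is proved in Sect.~\ref{s-2} and applied to the Poisson
sigma model in Sect.~\ref{s-3}.

\section{The AKSZ construction}\label{s-2}
We first fix the notation, which is mostly that of \cite{CF}.

\subsection{Supermanifolds}
Functions, points and maps are defined over
$\Lambda=\varinjlim\wedge^\bullet\bbR^k$, and each involves finitely
many generators of $\Lambda$. A function vanishing at all points of a
supermanifold is then zero. We use odd parameters in the standard way
\cite{DM}: the letter $\epsilon$ denotes a generator, or a product of
two generators, not occurring in the objects at hand. Thus
$\epsilon^2=0$, and $\epsilon a=0$ implies $a=0$.

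A {\sf vector} at a map $f\colon N\to Y$ is a derivation
$v\colon\Fun(Y)\to\Fun(N)$ along $f^*$. If $\epsilon$ has the parity
of $v$, then $f^*+\epsilon v$ is the pullback by a map $f+\epsilon v$.
The differential of a function $F$ of $f$ is given by
\[
F(f+\epsilon v)=F(f)+\epsilon\,\iota_v\dd F,
\]
and $v$ is {\sf tangent} to a set of maps containing $f$ if this set
contains $f+\epsilon v$. An identity linear in $v$ need only be
checked for even $v$, since we may replace $v$ by $\epsilon v$.

Forms obey the Koszul rule for the bigrading by form degree and
parity, and $\iota_{av}=a\iota_v$. If $\omega$ is a symplectic form,
we define $X_h$ by $\iota_{X_h}\omega=\dd h$ and set $\BV hg=X_hg$.

Let $\omega=\dd\vartheta$ be a symplectic form on $Y$. The
{\sf components} of $\vartheta$ are the functions $\iota_V\vartheta$,
with $V$ a vector field on $Y$. The {\sf zero locus} $Z$ is the set of
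points at which they all vanish. Thus $V$ is tangent to $Z$ if and
only if $Vh$ vanishes on $Z$ for each component $h$. We call $Z$
{\sf coisotropic} if $X_h$ is tangent to $Z$ for each component $h$.

\subsection{Spaces of maps}
\subsubsection{The action}
Let $\Sigma$ be a compact oriented manifold with nonempty boundary,
and let the parity of $\omega$ be opposite to that of $\dim\Sigma$.
Let $S$ be a function on $Y$ such that $Q=X_S$ is odd. Functions on
$\Pi T\Sigma$ are $\Lambda$-valued forms on $\Sigma$. We write $D$ for
their differential and $\int$ for their integral, which is
$\Lambda$-linear on the left. On the space $\calF$ of maps
$f\colon\Pi T\Sigma\to Y$ we have the odd symplectic form $\bomega$
given by $\iota_v\iota_w\bomega=\int\iota_v\iota_w\omega$, and we set
\begin{align*}
\Hat D(f)&=D\circ f^*, & \Hat S(f)&=-\int\iota_{\Hat D(f)}\vartheta,\\
\Check Q(f)&=f^*\circ Q, & \Check S(f)&=\int f^*S.
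\end{align*}
For $k\in\Fun(\Pi T\Sigma)$ and $h\in\Fun(Y)$, let
$H_{k,h}(f)=\int k\,f^*h$ (these are the currents of \cite{A}). By the
definition of $X_h$, every even vector $v$ at $f$ satisfies
\begin{equation}\label{e-H}
\iota_v\dd H_{k,h}=\int k\,v(h)=\iota_v\,\iota_{k\,f^*\circ X_h}\,\bomega.
\end{equation}

\subsubsection{The constraints}
Let $U$ be an open collar of $\de\Sigma$ with normal coordinate $\xn$,
and put $\thn=D\xn$. The constraints of \cite{CF} are
\[
H^U_\xi(f)=\int(\iota_{\xi(f)}\vartheta)\,\thn,
\]
where $\xi$ ranges over the vector fields on $\calF$ whose values are
supported in $U$. Their common zero locus is denoted by $\calC^U$. The
values of their Hamiltonian vector fields at points of $\calC^U$ will
be called {\sf gauge vectors}. We now introduce
\[
W=\{\thn=0\}\subset\Pi TU.
\]
As $W$ contains $\Pi T\de\Sigma$, Stokes' theorem gives
\begin{equation}\label{e-Stokes}
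\int Da=0\quad\text{whenever $a$ vanishes on $W$.}
\end{equation}

\begin{Lem}\label{l-pairs}
We have $\calC^U=\{f\in\calF:f(W)\subset Z\}$. The gauge vectors at
$f$ are the finite sums of vectors $k\,f^*\circ X_h$, where $k$ is a
multiple of $\thn$ supported in $U$ and $h$ is a component of
$\vartheta$.
\end{Lem}
\begin{proof}
For such $k$ and $h$, the function $H_{k,h}$ is one of the
constraints. Conversely, expand $\xi(f)$ in coordinate vector fields
by a partition of unity. This writes $H^U_\xi$ as a finite sum of such
functions, with $k$ depending on $f$. Now $\int k\,f^*h=0$ for all $k$
if and only if $\thn f^*h=0$ on $\Pi TU$, that is, $f^*h$ vanishes on
$W$. This is the first claim. At a point of $\calC^U$ the variation of
$k$ does not contribute to $\dd H^U_\xi$, since it is again a multiple
of $\thn$ and multiplies $f^*h$. So the second claim follows from
\eqref{e-H}.
\end{proof}

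\subsubsection{The reduction}
Gauge vectors are multiples of $\thn$, so they do not change $f|_W$.
Hence they are tangent to $\calC^U$, which means that the constraints
are first class. The {\sf reduced space} $\red$, written
$Y^{\Pi T\Sigma}//\tau^U$ in \cite{CF}, is the quotient of $\calC^U$
along the gauge vectors, with the symplectic form induced by
$\bomega$. Its functions are the {\sf invariant} functions on
$\calC^U$, those killed by all gauge vectors. As in \cite{CF}, we do
not construct charts on $\red$. Statements about it are read on
$\calC^U$, by the usual rules \cite{Di} which we now recall.

Say that $F$ has {\sf Hamiltonian vector field $V$ along $\calC^U$} if
$\dd F=\iota_V\bomega$ on $T_f\calF$ for all $f\in\calC^U$, and put
$\sBV FG=VG$ on $\calC^U$. A vector is tangent to $\calC^U$ if and
only if it kills the constraints, that is, it is $\bomega$-orthogonal
to the gauge vectors. Therefore
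\begin{equation}\label{e-Dirac}
F|_{\calC^U}\text{ is invariant}\iff V\text{ is tangent to }\calC^U.
\end{equation}
In this case $\dd F=\iota_V\bomega$ restricts to $\calC^U$, where it
says that $V$ projects to the Hamiltonian vector field of $F$ on
$\red$. For invariant $G$, the function $\sBV FG$ is then the reduced
bracket.

\begin{Thm}\label{t-main}
\hfill
\begin{enumerate}
\item $\Hat S$ descends to $\red$, where it is a Hamiltonian function
of $\Hat D$, and $\sBV{\Hat S}{\Hat S}=0$.
\item $\Check S$ descends to $\red$ if and only if $Q$ is tangent to
$Z$. This holds in particular if $Z$ is coisotropic and $S$ is locally
constant on $Z$.
\item If $\BV SS=0$, then $\sBV{\Check S}{\Check S}=0$. If $S$
vanishes on $Z$, then $\sBV{\Hat S}{\Check S}=0$. If both conditions
hold, then $\sfS=\Hat S+\Check S$ solves the master equation
$\sBV\sfS\sfS=0$.
\end{enumerate}
The identities in \textup{(3)} hold on $\calC^U$, and hence on $\red$
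whenever $\Check S$ descends.
\end{Thm}

\begin{proof}
Let $f\in\calC^U$ and let $\epsilon$ be odd. For every vector $v$ at
$f$, the function $\iota_v\vartheta$ vanishes on $W$, because
$f(W)\subset Z$.

{\em Hamiltonian vector fields.} That of $\Check S=H_{1,S}$ is
$\Check Q$, by \eqref{e-H}. For $\Hat S$, consider the even derivation
$\delta=\epsilon D$ and the vector field $w=\epsilon\Hat D$. Locally
$\vartheta$ is a sum of terms $a\,\dd b$. Each contributes
$a\,\delta b$ to $\iota_w\vartheta$ (we omit $f^*$), and the
derivative of this along an even vector $v$ is
\[
v(a)\,\delta b+a\,\delta v(b)
=\delta\bigl(a\,v(b)\bigr)-\bigl(\delta a\;v(b)-v(a)\,\delta b\bigr).
\]
The right-hand sides add up to
$\delta(\iota_v\vartheta)-\iota_v\iota_w\omega$, and the first term
has integral zero by \eqref{e-Stokes}. Thus
$\epsilon\,\iota_v\dd\Hat S=\epsilon\,\iota_v\iota_{\Hat D}\bomega$,
so $\Hat S$ has Hamiltonian vector field $\Hat D$ along $\calC^U$.

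{\em Descent.} Define diffeomorphisms $\phi$ of $\Pi T\Sigma$ and
$\psi$ of $Y$ by $\phi^*=1+\epsilon D$ and $\psi^*=1+\epsilon Q$. Then
\[
f+\epsilon\Hat D(f)=f\circ\phi,\qquad f+\epsilon\Check Q(f)=\psi\circ f.
\]
Since $D\thn=0$, the map $\phi$ preserves $W$, so
$f\circ\phi\in\calC^U$. If $Q$ is tangent to $Z$, then $\psi$
preserves $Z$, so $\psi\circ f\in\calC^U$. The converse follows by
taking for $f$ the constant maps to $Z$. By \eqref{e-Dirac}, $\Hat S$
descends, and $\Check S$ descends if and only if $Q$ is tangent to
$Z$. If $Z$ is coisotropic and $S$ is locally constant on it, then
$Qh=\pm X_hS$ vanishes on $Z$ for each component $h$, so $Q$ is
tangent.

{\em Brackets.} Let $L(f)$ be the integrand of $\Hat S$ or of
$\Check S$. As $\phi^*$ commutes with $D$, we have
$L(f\circ\phi)=\phi^*L(f)$, that is,
\[
\sBV{\Hat S}{{\textstyle\int}L}=\int DL.
\]
By \eqref{e-Stokes} this is zero if $L(f)$ vanishes on $W$. That is
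always so for $\Hat S$, and it is so for $\Check S$ if $S$ vanishes on
$Z$. Finally,
$\sBV{\Check S}{\Check S}=\Check Q\Check S=\int f^*\BV SS$. The master
equation follows from bilinearity and graded symmetry of the bracket.
\end{proof}

\subsubsection{Remarks}
\begin{Rem}[closed sources]
The first and last steps of the proof use only $D^2=0$ and the
vanishing of the integrals $\int Da$ that occur. They therefore also
give the master equation of \cite{AKSZ}, with no constraints, when the
source is any supermanifold with an odd self-commuting vector field
$D$ and a nondegenerate $D$-invariant measure.
\end{Rem}

\begin{Rem}[locally constant Hamiltonians]
If $\dim\Sigma\ge2$, then $\sBV{\Hat S}{\Check S}=0$ as soon as $S$ is
locally constant on $Z$. Indeed, $\int Df^*S$ is then the integral of
a $0$-form over $\de\Sigma$, which has positive dimension.
\end{Rem}

\section{The Poisson sigma model}\label{s-3}
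Let $\Sigma$ be a surface and $(M,\alpha)$ a Poisson manifold. We take
$Y=\Pi T^*M$ with $\omega=\dd p_i\,\dd x^i$ and
$S=\frac12\alpha^{ij}(x)p_ip_j$. The equation $\BV SS=0$ is the Jacobi
identity for $\alpha$. We write $\sfX^i=f^*x^i$ and $\sfeta_i=f^*p_i$.

\subsection{The canonical potential}
For $\vartheta=p_i\,\dd x^i$, the locus $Z$ is the zero section. It is
coisotropic and $S$ vanishes on it. By Theorem~\ref{t-main},
\[
\sfS=\int\Bigl(\sfeta_i\,D\sfX^i
+\frac12\alpha^{ij}(\sfX)\,\sfeta_i\sfeta_j\Bigr)
\]
descends to $\red$ and solves the master equation. Expand the fields
in the odd coordinates $\theta^\mu$ of $\Pi T\Sigma$:
\begin{align*}
\sfX&=X+\theta^\mu\eta^+_\mu-\tfrac12\theta^\mu\theta^\nu\beta^+_{\mu\nu},\\
\sfeta&=\beta+\theta^\mu\eta_\mu+\tfrac12\theta^\mu\theta^\nu X^+_{\mu\nu}.
\end{align*}
By Lemma~\ref{l-pairs} the constraint is $\sfeta|_W=0$, and the gauge
vectors add to $\sfX$ arbitrary multiples of $\thn$ supported in $U$.
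So each point of $\red$ has a representative with $\sfX$ independent
of $\thn$ near $\de\Sigma$. If $\mathrm t$ is the tangential
direction, this representative satisfies
\[
\beta=0,\qquad\eta_{\mathrm t}=0,\qquad
\eta^+_{\mathrm n}=0,\qquad\beta^+=0\qquad\text{on }\de\Sigma.
\]
We have recovered the BV action and the boundary conditions of
\cite{CF0}, in the form given in \cite[Sect.~3]{CF}.

\subsection{Another potential}\label{ss-counter}
We finally show that $\Check S$ need not descend, even if $S$ vanishes
on $Z$. Let $\Sigma$ be the disk, $M=\bbR^2$ and $S=p_1p_2$. The form
\[
\vartheta=\tfrac12p_1\,\dd x^1-\tfrac12x^1\,\dd p_1-x^2\,\dd p_2
\]
is a potential for $\omega$, with the same ghost number as the
canonical one. Its zero locus is the submanifold
$Z=\{x^1=x^2=p_1=0\}$, on which $S$ vanishes. Thus all the hypotheses
stated in \cite[Theorem~2.10]{CF} are met. However, $Qx^1=\pm p_2$
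does not vanish on $Z$, so $\Check S$ is not invariant.

This can also be seen directly. Let $k=\rho(\xn)\,\thn$, where $\rho$
is a bump function of integral one. The constraint $\int k\,\sfX^1$
generates the translation of $\sfeta_1$ by $k$, which changes
$\Check S=\int\sfeta_1\sfeta_2$ by $\int k\,\sfeta_2$. Take $\sfX=0$
and $\sfeta_1=0$, and let $\sfeta_2$ be a real $1$-form equal, on the
support of $k$, to the angular form of the collar. This field lies in
$\calC^U$, and $\int k\,\sfeta_2=\pm2\pi$.

\end{document}
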